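# Sparse polynomial optimization on unbounded sets without perturbations or auxiliary variables: sharp rates and finite convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Kang, Wang and Yang proved asymptotic convergence of sparse homogenized Moment-SOS hierarchies on unbounded sets, using either a perturbation or enlarged cliques. We show that, under their positivity hypothesis at infinity, neither is needed: it suffices to keep the sphere equation with a multiplier that is affine in the homogenizing variable. The resulting hierarchy has error $O(k^{-2})$ without constraints, $O(k^{-1})$ under a constraint qualification, and $O(k^{-\theta})$ in general, where $\theta$ is a local error-bound exponent. These exponents are sharp. Convergence is finite if the minimizer is unique and nondegenerate, and uniqueness cannot be dropped. We also give degree bounds for perturbed relaxations with no hypothesis at infinity.

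## 1. The problem and known results

Consider
$$f_{\min}=\inf_{x\in K}f(x),\qquad K=\{x\in\mathbb R^n:g_1(x)\ge0,\dots,g_m(x)\ge0\}.$$
We assume that $K\neq\emptyset$, $f_{\min}>-\infty$, $d=\deg f\ge1$ and $d_j=\deg g_j\ge 1$. An equation is encoded as two opposite inequalities, but counts as one equation in constraint qualifications. The Euclidean norm is $|\cdot|$.

The cliques $I_1,\dots,I_p$ cover $\{1,\dots,n\}$ and have the *running intersection property* (RIP): for each $\ell\ge2$ there is $\pi(\ell)<\ell$ with
$$I_\ell\cap(I_1\cup\dots\cup I_{\ell-1})\subseteq I_{\pi(\ell)}.$$
A polynomial is *sparse* if each of its monomials uses the variables of a single clique. We assume that $f$ is sparse and that each $g_j$ is assigned to a clique containing its variables.

Write $\tilde x=(x_0,x)$, and let $\tilde f,\tilde g_j$ be the homogenizations. The set $K$ is *closed at infinity* if every unit vector with $x_0\ge0$ and all $\tilde g_j\ge0$ is a limit of such vectors with $x_0>0$. *Positivity at infinity* is the condition

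**(P)** $\tilde f(0,x)>0$ whenever $x\ne0$ and $\tilde g_j(0,x)\ge0$ for all $j$.

Under (P), $f$ is coercive on $K$, so minimizers exist.

**Unbounded sparse problems.** Mai, Magron and Lasserre [2] gave certificates with high-degree denominators. Huang, Kang, Wang and Yang [1] avoided denominators and proved the following.

- Suppose $K$ is closed at infinity. Their $\varepsilon$-perturbed relaxations have cliques of size $|I_\ell|+2$. The values $f_k(\varepsilon)$ converge to a number in $[f_{\min},f_{\min}+O(\varepsilon)]$ when a minimizer exists [1, Theorems 3.1 and 3.4].
- Suppose also that (P) holds. Then two unperturbed hierarchies converge to $f_{\min}$ [1, Theorem 4.2 and §4.3]. One has a clique containing $p$ auxiliary variables. The other adds at least three variables to each $I_\ell$ with $1<\ell<p$.

They prove no rates and no finite convergence. Their concluding section asks for rates and for smaller cliques.

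**Rates on compact sets.** Let $J$ be the largest clique size. Korda, Magron and Ríos-Zertuche [3] prove the error bound $O(k^{-2/(J+3)})$ for the sparse preordering of the cube. They state $O(k^{-3/(5J+26)})$ for sparse quadratic modules with Łojasiewicz exponents 1 (see the remark in Section 6). These are the best sparse rates I know. For *dense* Archimedean quadratic modules, the worst-case error was recently shown to be $\Theta(k^{-2}\log^4k)$ [4, 5].

**Finite convergence.** Dense hierarchies converge finitely when the standard optimality conditions hold at every minimizer [6, 7]. These conditions are linear independence of active gradients (LICQ), strict complementarity and second-order sufficiency. The sparse analogue of Nie, Qu, Tang and Zhang [8] additionally assumes that $f-f_{\min}$ splits into polynomials nonnegative on the individual clique sets.

## 2. New results

Put $C_\ell=I_\ell\cup\{0\}$. Let $H_\ell$ consist of $x_0$, the $\tilde g_j$ assigned to clique $\ell$, and $1-x_i^2$ for $i\in C_\ell$. Let $Q_{\ell,k}$ be the set of polynomials $\sigma_0+\sum_{h\in H_\ell}\sigma_hh$, where the $\sigma$'s are sums of squares (SOS) in the variables of $C_\ell$ and every term has degree at most $2k$. Put $M_k=\sum_\ell Q_{\ell,k}$. Our hierarchy is
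$$\rho_k=\sup\Big\{\gamma:\ \tilde f-\gamma x_0^d+(\lambda_0+\lambda_1x_0)(1-|\tilde x|^2)\in M_k\ \text{ for some }\lambda_0,\lambda_1\in\mathbb R\Big\}.\tag{1}$$
The sphere term is sparse because $x_0$ lies in every clique. So (1) is a semidefinite program with $p$ cliques of size $|I_\ell|+1$, smaller than those of all three hierarchies in [1].

For a nonconstant polynomial $g$ and a real point $y$, define the *residual*
$$r_g(y)=\begin{cases}\operatorname{dist}\big(y,\{z\text{ complex}:g(z)=0\}\big)&\text{if }g(y)<0,\\0&\text{otherwise.}\end{cases}$$
It is continuous and depends only on the variables of $g$. Let $r=\max_jr_{g_j}$, and let $v=\max_j\max(0,-g_j)$ be the usual constraint violation. Both are $0$ if there are no constraints. Polynomials are Lipschitz on bounded complex sets, so $v\le Cr$ on bounded sets. The intermediate value theorem gives $r\le\operatorname{dist}(\cdot,K)$.

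For $0<\theta\le2$ consider the condition

**(E$_\theta$)** Every minimizer has a neighbourhood in $\mathbb R^n$ on which $f\ge f_{\min}-c\,r^\theta$ for some $c$.

It holds with $\theta=2$ if there are no constraints. It holds with $\theta=1/L$ if $\operatorname{dist}(x,K)^L\le Cv(x)$ near the minimizers. Under (P), such an $L\ge 1$ always exists by Łojasiewicz's inequality. One can take $L=1$ for affine constraints (Hoffman's bound), or under the Mangasarian–Fromovitz condition at the minimizers (Robinson's bound).

We also use a second-order condition at a feasible point $u$:

**(S)** There are $\mu_j\ge0$ with $\mu_jg_j(u)=0$ such that $f-\sum_j\mu_jg_j$ has zero gradient at $u$, and its Hessian at $u$ is positive definite on $\{w:\nabla g_j(u)\cdot w=0\text{ whenever }\mu_j>0\}$.

The standard optimality conditions imply (S). For an equation, both of its multipliers can be taken positive.

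**Theorem 1.** One always has $\rho_k\le f_{\min}$. Assume (P); closedness at infinity is not required.

- **(a)** If (E$_\theta$) holds, then $f_{\min}-\rho_k=O(k^{-\theta})$. In particular, (P) alone implies $\rho_k\to f_{\min}$.
- **(b)** If the minimizer is unique and satisfies (S), then $\rho_k=f_{\min}$ for all large $k$, and the supremum is attained.
- **(c)** If $d\ge2$ and LICQ holds on $K$, then (b) applies to $f+c\cdot x$ for almost every $c\in\mathbb R^n$.

The constants depend on the instance. The exponent in (a) does not involve the dimension or the clique sizes.

**Theorem 2 (sharpness).** For every rational $\theta\in(0,2]$ there is an instance with two cliques and unbounded $K$, satisfying (P) and (E$_\theta$), with
$$f_{\min}-\rho_k=\Theta(k^{-\theta}).$$
For $\theta=2$ it can be an unconstrained quartic. For $\theta=1$ it can be a quadratic problem with exactly two minimizers, both satisfying the standard optimality conditions.

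Thus neither the dense rate of [4, 5] nor the dense finite convergence theorems carry over unchanged to the sparse setting.

Hypothesis (P) cannot simply be deleted from Theorem 1. Without constraints, setting $x_0=0$ in (1) makes the leading form of $f$ an SOS modulo the sphere. This fails for Delzell's nonnegative form [1, Remark 3.5]. With a perturbation, however, no hypothesis at infinity is needed.

**Theorem 3.** Let $e=d$ if $K$ is closed at infinity, and $e=d+1$ otherwise. Put
$$\tau_k(\varepsilon)=\sup\{\gamma:x_0^{e-d}\tilde f-\gamma x_0^e+\varepsilon\in M_k\}.$$
There are $\vartheta\in(0,2]$ and $C$ such that, for $0<\varepsilon\le1$ and $k\ge C\varepsilon^{-1/\vartheta}$,
$$f_{\min}\le\tau_k(\varepsilon)\le\inf_{x\in K}\big(f(x)+\varepsilon(1+|x|^2)^{e/2}\big).$$
The right side tends to $f_{\min}$ as $\varepsilon\to0$. One can take $\vartheta=2$ without constraints and $\vartheta=1$ for affine constraints.

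**Corollary 4 (the hierarchies of [1]).**

- **(i)** If $K$ is closed at infinity, then $f_k(\varepsilon)\ge f_{\min}$ for $0<\varepsilon\le 1$ and $k\ge C\varepsilon^{-1/\vartheta}$. For unconstrained problems the order $\varepsilon^{-1/2}$ is optimal.
- **(ii)** Theorem 1 holds for both unperturbed hierarchies of [1], when each constraint is assigned to a clique containing its original clique.

The proofs rest on two new results for compact sets, Theorems 5 and 9.

## 3. An effective sparse Putinar theorem

In Sections 3 and 4, $x\in\mathbb R^N$, and $C_1,\dots,C_p$ is any cover of the variables with the RIP. Each $H_\ell$ is a finite set of nonconstant polynomials in the variables of $C_\ell$, containing $1-x_i^2$ for $i\in C_\ell$. Any system with Archimedean clique modules takes this form after scaling and adding redundant generators, which shifts $k$ by a constant.

Define $Q_{\ell,k}$ and $M_k$ as before, and put $Q_\ell=\bigcup_kQ_{\ell,k}$. Let $X_\ell\subset\mathbb R^{C_\ell}$ be the set defined by $H_\ell$, and let $X\subset\mathbb R^N$ be defined by all the generators. Put $r=\max_hr_h$.

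**Theorem 5.** Let $F$ be sparse and nonnegative on $X$, and let $0<\theta\le2$. Suppose each zero of $F$ in $X$ has a neighbourhood on which $F\ge-cr^\theta$ for some $c$. Then there is $C$ with $F+Ck^{-\theta}\in M_k$ for all large $k$.

We use the kernel method [9, 10] with a squared kernel, as in [11], and Taylor truncation of analytic squares, as in [5]. In [3, 12] the value functions on clique intersections are first approximated by polynomials. Here we convolve them directly, so their regularity plays no role. The following lemma handles the constraints.

**Lemma 6.** Let $D\ge\deg g\ge1$. There is $B$ such that, for every real $y$, the polynomial
$$B|x-y|^{2D}-r_g(y)^{2D}$$
in $x$ is an SOS of degree at most $2D$ plus a nonnegative constant multiple of $g$.

*Proof.* We may assume $\delta=r_g(y)>0$. Put $G(t)=g(y+\delta t)/|g(y)|$. Then $G(0)=-1$, and $G$ has no zero in the open complex unit ball. For a unit vector $w$ we therefore have $G(\zeta w)=-\prod_i(1-\zeta/\zeta_i)$ with all $|\zeta_i|\ge1$. Hence $|G|\le2^D$ on the unit ball. So the coefficients of $G$ are bounded by a constant $A$ independent of $y$.

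Let $1\le|\beta|\le D$, $|a|\le A$ and $\eta>0$. For a suitable $C_\eta$, the following are SOS:
$$\eta+\frac{A^2}{4\eta}t^{2\beta}-at^\beta,\qquad |t|^{2|\beta|}-t^{2\beta},\qquad \eta+C_\eta|t|^{2D}-|t|^{2|\beta|}.$$
For the last one, use that a polynomial in $s$ nonnegative on $[0,\infty)$ has the form $\sigma_0(s)+s\sigma_1(s)$, and put $s=|t|^2$.

Combining the three, for every $\eta>0$ there is $C'_\eta$ such that $\eta+C'_\eta|t|^{2D}-at^\beta$ is SOS. Summing over the nonconstant terms of $G$, with $\eta$ small, gives $B$ independent of $y$ such that $B|t|^{2D}-1-2G(t)$ is SOS. Substitute $t=(x-y)/\delta$ and multiply by $\delta^{2D}$. ∎

The next lemma is the usual variable elimination along a clique tree.

**Lemma 7.** Let $\psi_\ell:\mathbb R^{C_\ell}\to\mathbb R$ be upper semicontinuous, with $\sum_\ell\psi_\ell\ge0$ on $\mathbb R^N$. There are Borel functions $\varphi_\ell\ge0$ on $\mathbb R^{C_\ell}$ with $\sum\varphi_\ell=\sum\psi_\ell$. If the $\psi_\ell$ are quadratic forms, the $\varphi_\ell$ can be taken to be quadratic forms.

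*Proof.* Induct on $p$; the case $p=1$ is trivial. Let $S=C_p\cap\bigcup_{\ell<p}C_\ell$, and let $V(y_S)$ be the infimum of $\psi_p$ over the variables in $C_p\setminus S$. The function $V$ is finite, because $\psi_p\ge-\sum_{\ell<p}\psi_\ell$ and the right side does not involve those variables. It is upper semicontinuous, being an infimum of such functions. It is a quadratic form if $\psi_p$ is one.

Set $\varphi_p=\psi_p-V$ and add $V$ to $\psi_{\pi(p)}$. The first $p-1$ functions now have a nonnegative sum, and induction applies. ∎

For a power series put $\|\sum_\alpha c_\alpha x^\alpha\|_R=\sum_\alpha|c_\alpha|R^{|\alpha|}$. This norm is submultiplicative. The next lemma is standard; see for example [5, Lemma 3.1].

**Lemma 8.** If $E$ is sparse and $\deg E\le s$, then $\|E\|_1+E\in M_s$.

*Proof.* It suffices to treat $E=\pm x^\alpha=\pm x_{i_1}\cdots x_{i_t}$. Then
$$2(1\pm x^\alpha)=(1\pm x^\alpha)^2+\sum_{j=1}^t(x_{i_1}\cdots x_{i_{j-1}})^2(1-x_{i_j}^2).\qquad∎$$

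**Proof of Theorem 5.** Fix $D$ at least the degrees of $F$ and of all generators. Write $F=\sum F_\ell$ along the cliques. Constants below do not depend on the integer $k\ge1$ or on $y$.

*Step 1: a penalized decomposition.* Every point $y$ has a neighbourhood on which $F\ge-cr^\theta$ for some $c$. If $r(y)>0$ or $F(y)>0$, this follows from continuity. Otherwise $y$ is a zero of $F$ in $X$, and it is the hypothesis. By compactness, one $c$ works on $[-2,2]^N$.

Outside this cube, $r(y)\ge\max_i|y_i|-1\ge\frac12\max_i|y_i|$, so $|F|\le Cr^{2D}$. Both $r^\theta$ and $r^{2D}$ are at most $k^{-\theta}(1+(kr)^{2D})$. Hence, for a suitable $c>0$, the functions
$$\psi_\ell(y)=F_\ell(y)+ck^{-\theta}\Big(1+k^{2D}\sum_{h\in H_\ell}r_h(y)^{2D}\Big)$$
have a nonnegative sum on $\mathbb R^N$.

Take $\varphi_\ell$ from Lemma 7. Setting the variables outside $C_\ell$ to zero in $\varphi_\ell\le\sum_j\psi_j$ gives
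$$0\le\varphi_\ell(y)\le Ck^{2D}(1+|y|)^{2D}.$$
For $y\in\mathbb R^{C_\ell}$ define
$$q_{\ell,y}(x)=\varphi_\ell(y)+ck^{2D-\theta}\sum_{h\in H_\ell}\big(B|x_{C_\ell}-y|^{2D}-r_h(y)^{2D}\big),$$
where $B$ works in Lemma 6 for all generators. Then
$$q_{\ell,y}\in Q_{\ell,D},\qquad\|q_{\ell,y}\|_1\le Ck^{2D}(1+|y|)^{2D}.\tag{2}$$

*Step 2: convolution.* Let $\omega(t)=c_D(\sin t/t)^{D+1}$, normalized so that $\int_{\mathbb R}\omega^2=1$. The density $\omega^2$ is even and has finite moments up to order $2D$. Put
$$A_{\ell,y}(x)=\prod_{i\in C_\ell}\sqrt k\,\omega\big(k(x_i-y_i)\big).$$
For real $x$, integrate the identity $\sum\varphi_\ell=\sum\psi_\ell$ against the probability density $\prod_{i=1}^Nk\,\omega(k(x_i-y_i))^2$. Its marginal on $C_\ell$ is $A_{\ell,y}(x)^2$. The residual terms of $\psi_\ell$ cancel those of $q_{\ell,y}$. Moreover, $\int k^{2D}|x_{C_\ell}-y|^{2D}A_{\ell,y}(x)^2dy$ is independent of $x$ and $k$. Therefore
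$$\sum_\ell\int q_{\ell,y}(x)A_{\ell,y}(x)^2\,dy=F^{(k)}(x)+c_1k^{-\theta},\tag{3}$$
where $c_1$ is a constant and
$$F^{(k)}(x)=\int F(x-t/k)\prod_i\omega(t_i)^2\,dt.$$
The first moments of $\omega^2$ vanish, so Taylor expansion gives $\|F^{(k)}-F\|_1\le Ck^{-2}$.

*Step 3: truncation.* For complex $w$ we have $|\sin w/w|\le2e^{|\operatorname{Im}w|}/(1+|w|)$. Cauchy's estimates on the discs $|x_i|\le4$ therefore give
$$\|A_{\ell,y}\|_2\le e^{Ck}\prod_{i\in C_\ell}(1+|y_i|)^{-D-1}.\tag{4}$$
By (2) and (4), the integrals in (3) converge in the norm $\|\cdot\|_1$. So (3) is an identity of power series.

Let $\hat A_{\ell,y}$ be the Taylor polynomial of $A_{\ell,y}$ of degree $s$. Then
$$\|A_{\ell,y}^2-\hat A_{\ell,y}^2\|_1\le2^{1-s}\|A_{\ell,y}\|_2^2.$$
Hence the polynomial $\sum_\ell\int q_{\ell,y}\hat A_{\ell,y}^2\,dy$ differs from (3) by at most $2^{-s}e^{C'k}$ in $\|\cdot\|_1$. This is at most $k^{-2}$ if $s$ is a sufficiently large fixed multiple of $k$.

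That polynomial lies in the closure of the convex cone $M_{s+D}$. Choose $P\in M_{s+D}$ within $k^{-2}$ of it. Then $E=F+c_1k^{-\theta}-P$ is sparse, has degree at most $2(s+D)$, and satisfies $\|E\|_1\le c_2k^{-2}\le c_2k^{-\theta}$. Lemma 8 gives
$$F+(c_1+c_2)k^{-\theta}\in M_{2(s+D)}.$$
Since $2(s+D)=O(k)$ and the cones increase with the order, the theorem follows. ∎

When the system has Łojasiewicz exponent 1, and in particular on the cube, Theorem 5 gives error $O(1/k)$ for every clique size. This improves both exponents quoted from [3].

## 4. Exact sparse certificates

**Theorem 9.** Let $F$ be sparse and nonnegative on $X$. Suppose it has exactly one zero $u$ in $X$, and that (S) holds at $u$ for $F$ and the generators. Then $F\in M_k$ for some $k$.

We use two known results.

- *Finsler's lemma.* If $A$ is symmetric, $B\succeq0$, and $A$ is positive definite on $\ker B$, then $A+tB\succ0$ for large $t$.
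- *The Scherer–Hol theorem* [13]. Suppose polynomials $h$ generate an Archimedean quadratic module. A symmetric polynomial matrix that is positive definite on the set they define equals $U_0^TU_0+\sum_hh\,U_h^TU_h$ for some polynomial matrices $U_0,U_h$.

*Proof.* Translate so that $u=0$. Call a polynomial in the variables of $C_\ell$ *good* if it equals $q+T+R$, where

- $q\in Q_\ell$ and $q(0)=0$;
- $T$ is a positive definite quadratic form on $\mathbb R^{C_\ell}$;
- $R$ has only terms of degree at least 3.

A good polynomial vanishes at $0$, and is at least $c|x|^2$ on $X_\ell$ near $0$ for some $c>0$.

*Step 1: $F$ is a sum of good polynomials.* With the multipliers from (S), put
$$q_\ell=\sum_{h\in H_\ell}\mu_hh(1-th)^2\in Q_\ell,$$
counting each generator in only one clique. The sparse polynomial $F-\sum q_\ell$ has zero value and gradient at $0$. Its Hessian there is
$$\nabla^2\Big(F-\sum_h\mu_hh\Big)(0)+4t\sum_h\mu_h\nabla h(0)\nabla h(0)^T,$$
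which is positive definite for large $t$ by Finsler's lemma.

Let $T$ be the quadratic part of $F-\sum q_\ell$. Apply Lemma 7 to $T-\eta\sum_\ell|x_{C_\ell}|^2$ with $\eta>0$ small. This writes $T$ as a sum of positive definite forms on the cliques. Distributing the higher-order terms gives $F=\sum F_\ell$ with every $F_\ell$ good.

*Step 2: the $F_\ell$ can also be made positive on $X_\ell\setminus\{0\}$.* We prove this by induction on $p$, for any good polynomials whose sum is positive on $X\setminus\{0\}$. The case $p=1$ is trivial.

Let $X'$ be the compact set defined by the first $p-1$ cliques, in their variables. Put $G=\sum_{\ell<p}F_\ell$ and $S=C_p\cap\bigcup_{\ell<p}C_\ell$. Points of $X'$ and $X_p$ that agree on $S$ combine to a point of $X$.

If $x\in X_p\setminus\{0\}$ and $x_S=0$, then combining $x$ with $0\in X'$ shows that $F_p(x)>0$. Together with goodness and compactness, this gives $c>0$ with
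$$F_p(x)\ge c|x|^2\quad\text{for all }x\in X_p\text{ with }|x_S|\text{ small}.\tag{5}$$
The same holds for $G$ on $X'$. If $S=\emptyset$, induction applies at once.

Otherwise define, for $y\in\mathbb R^S\setminus\{0\}$,
$$\alpha(y)=\frac{\min\{F_p(x):x\in X_p,\ x_S=y\}}{|y|^4},\qquad\beta(y)=\frac{\min\{G(x):x\in X',\ x_S=y\}}{|y|^4}.$$
Set $\min\emptyset=+\infty$ and $\alpha(0)=\beta(0)=+\infty$. Both functions are lower semicontinuous, by compactness away from $0$ and by (5) at $0$. Also $\alpha+\beta>0$ everywhere.

So near each point some real constant lies strictly between $-\beta$ and $\alpha$. Take a closed ball containing the projections of $X_p$ and $X'$. A partition of unity gives a continuous $\chi$ on this ball with $-\beta<\chi<\alpha$. By lower semicontinuity, both gaps are bounded below by a positive constant. By the Weierstrass theorem we may therefore take $\chi$ to be a polynomial.

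Put $V=|x_S|^4\chi(x_S)$. Then $F_p-V>0$ on $X_p\setminus\{0\}$ and $G+V>0$ on $X'\setminus\{0\}$. Both $F_p-V$ and $F_{\pi(p)}+V$ are good. Apply the induction hypothesis to $G+V$.

*Step 3: a good $F_\ell=q+T+R$ that is positive on $X_\ell\setminus\{0\}$ lies in $Q_\ell$.* Here $x$ denotes the variables of $C_\ell$. Choose $b$ with $|x|<b$ on $X_\ell$, and put
$$\sigma_\nu=(1-|x|^4/b^4)^{2\nu},\qquad G_\nu=F_\ell-\sigma_\nu q=T+R+(1-\sigma_\nu)q.$$
On $X_\ell$ we have $G_\nu\ge T+R$, which is positive on a punctured neighbourhood of $0$ independent of $\nu$. On the part of $X_\ell$ outside that neighbourhood, $G_\nu\to F_\ell$ uniformly. Fix $\nu$ with $G_\nu>0$ on $X_\ell\setminus\{0\}$.

The lowest-order part of $G_\nu$ is $T$. Hence $G_\nu=x^TA(x)x$ for a symmetric polynomial matrix $A$ with $A(0)\succ0$. Put
$$A_t=A+t(|x|^2I-xx^T).$$
For $x\ne0$ the matrix $|x|^2I-xx^T$ is positive semidefinite with kernel $\mathbb Rx$. So by Finsler's lemma, $A_t(x)\succ0$ for large $t$ at each $x\in X_\ell$. By monotonicity in $t$ and compactness, one $t$ works on all of $X_\ell$.

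The Scherer–Hol theorem now gives $G_\nu=x^TA_tx\in Q_\ell$. Hence $F_\ell=G_\nu+\sigma_\nu q\in Q_\ell$. ∎

## 5. Unbounded sets

We return to the notation of Section 2. Put $F=\tilde f-f_{\min}x_0^d$ and
$$X=\{\tilde x\in[-1,1]^{n+1}:x_0\ge0,\ \tilde g_j(\tilde x)\ge0\text{ for all }j\}.$$
The cliques $C_\ell$ inherit the RIP. Evaluating (1) at $(1,x)/|(1,x)|$ for $x\in K$ gives $\gamma\le f(x)$. Hence $\rho_k\le f_{\min}$.

Under (P), $F\ge0$ on $X$. Its zeros in $X$ are the points of $X$ of the form $s(1,u)$, with $s\ge0$ and $u$ a minimizer.

**Proof of Theorem 1(a).** First note that $\theta\le d$. This needs checking only for $d=1$. In that case $f$ decreases linearly in some direction from a minimizer $u$, while $r(x)\le|x-u|$, so $\theta\le1$.

Let $\tilde r$ be the maximum of the residuals of $x_0$ and of the $\tilde g_j$. It is positively homogeneous of degree 1. We claim that $F\ge-c\tilde r^{\,\theta}$ on the unit sphere. By continuity and compactness, it suffices to check this near a unit vector $y^*=s(1,u)$ with $s>0$ and $u$ a minimizer.

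Let $y=(y_0,y')$ be close to $y^*$, and suppose $g_j(y'/y_0)<0$. Then $g_j(u)=0$. So a complex zero $(z_0,z')$ of $\tilde g_j$ nearest to $y$ lies within $|y-y^*|$ of $y$, and $z'/z_0$ is a zero of $g_j$. Dehomogenization is Lipschitz on a complex neighbourhood of $y^*$, so $r(y'/y_0)\le C\tilde r(y)$. Since $F(y)=y_0^d(f(y'/y_0)-f_{\min})$, condition (E$_\theta$) proves the claim.

By homogeneity, $F(y)\ge-c|y|^{d-\theta}\tilde r(y)^\theta$ for all $y\neq 0$. Since $\theta\le d$, Theorem 5 applies and gives
$$F+\delta_k\in M_k,\qquad\delta_k=Ck^{-\theta}.\tag{6}$$

It remains to remove the constant $\delta_k$. The polynomial $F+x_0^d$ is nonnegative on $X$ and vanishes there only at the origin. So $F+x_0^d+\lambda(1-|\tilde x|^2)>0$ on $X$ for small $\lambda>0$. Choose $\eta>0$ such that it exceeds $2\eta$ on $X$. Theorem 5, applied to a polynomial with no zeros in $X$, gives $k_0$ with
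$$F+x_0^d+\lambda(1-|\tilde x|^2)-\eta\in M_{k_0}.\tag{7}$$
Add $\delta_k/\eta$ times (7) to (6), and divide by $1+\delta_k/\eta$. For large $k$ this gives
$$F+\frac{\delta_k}{\eta+\delta_k}\Big(x_0^d+\lambda(1-|\tilde x|^2)\Big)\in M_k.$$
Hence $f_{\min}-\rho_k\le\delta_k/\eta$. ∎

**Proof of Theorem 1(b).** Let $u$ be the minimizer and $z=(1,u)/|(1,u)|$. Put
$$W=(z_0-x_0)(1-|\tilde x|^2),\qquad G_\varepsilon=F+\varepsilon W.$$
We show that Theorem 9 applies to $G_\varepsilon$ for small $\varepsilon>0$. Then $\gamma=f_{\min}$ is feasible in (1) for large $k$. Clearly $G_\varepsilon$ is sparse and $G_\varepsilon(z)=0$.

*Condition (S) at $z$.* Give $\tilde g_j$ the multiplier $\mu_jz_0^{d-d_j}$, and give the other generators the multiplier $0$. Condition (S) is invariant under smooth coordinate changes, so write $\tilde x=s(1,w)$ near $z$. With $\Lambda=f-f_{\min}-\sum\mu_jg_j$, the Lagrangian is
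$$s^d\Lambda(w)+\sum_j\mu_j\big(s^d-z_0^{d-d_j}s^{d_j}\big)g_j(w)+\varepsilon(z_0-s)\big(1-s^2(1+|w|^2)\big).$$
Each term has zero value and gradient at $(s,w)=(z_0,u)$.

The relevant directions $(\dot s,\dot w)$ are those with $\nabla g_j(u)\cdot\dot w=0$ whenever $\mu_j>0$. On them the second-order term is
$$\tfrac12z_0^d\,\dot w^T\nabla^2\Lambda(u)\dot w+2\varepsilon\big(\dot s^2/z_0+z_0^2\,\dot s\,(u\cdot\dot w)\big)\ \ge\ (c-\varepsilon z_0^5|u|^2)|\dot w|^2+\varepsilon\dot s^2/z_0,$$
with $c>0$. Thus (S) holds for all $\varepsilon$ in some interval $(0,\varepsilon_0]$.

*Positivity on $X\setminus\{z\}$.* Step 1 of the proof of Theorem 9 shows that (S) implies strict local minimality. So $G_{\varepsilon_0}>0$ on $(X\cap U)\setminus\{z\}$ for some open $U\ni z$. The same holds for $G_\varepsilon$ when $0<\varepsilon\le\varepsilon_0$, because
$$G_\varepsilon=(1-\varepsilon/\varepsilon_0)F+(\varepsilon/\varepsilon_0)G_{\varepsilon_0}.$$
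The zeros of $F$ in $X\setminus U$ have the form $tz$ with $t\ge0$ and $t\ne1$. At such points
$$W(tz)=z_0(1-t)(1-t^2)>0.$$
So $F>0$ on the compact set $(X\setminus U)\cap\{W\le0\}$. Hence $G_\varepsilon>0$ on $X\setminus U$ for small $\varepsilon$. ∎

**Proof of Theorem 1(c).** This is the standard genericity argument. Since $d\ge2$, a linear term does not affect (P). The function $c\mapsto\min_K(f+c\cdot x)$ is finite and concave, and every minimizer is a supergradient. It is differentiable almost everywhere, so the minimizer is unique for almost every $c$.

By LICQ, the points of $K$ with active set exactly $A$ form a manifold $Z_A$ of dimension $n-|A|$. Consider
$$\Phi_A:Z_A\times\mathbb R^A\to\mathbb R^n,\qquad\Phi_A(x,\mu)=\sum_{j\in A}\mu_j\nabla g_j(x)-\nabla f(x).$$
Its critical values form a null set by Sard's theorem. The images of the sets $\{\mu_j=0\}$ are also null.

Let $c$ avoid these finitely many null sets. The minimizer and its Lagrange multipliers solve $\Phi_A=c$ for some $A$, and no multiplier is zero. Since $d\Phi_A$ is invertible there, the Hessian of the Lagrangian is nondegenerate on the tangent space of $Z_A$. It is positive semidefinite on that space by the second-order necessary condition, hence positive definite. This gives (S). ∎

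**Proof of Theorem 3.** The polynomial $x_0^{e-d}F$ is nonnegative on $X$. For $x_0>0$ this is clear. For $x_0=0$ it follows from closedness at infinity if $e=d$, and is trivial if $e=d+1$.

By Łojasiewicz's inequality, Theorem 5 applies with some exponent $\vartheta$. For affine constraints $X$ is a polytope, and Hoffman's bound gives $\vartheta=1$. Without constraints $F\ge0$ on $\mathbb R^{n+1}$, so $\vartheta=2$ works. Thus, for large $k$,
$$x_0^{e-d}F+Ck^{-\vartheta}\in M_k.\tag{8}$$
This proves the lower bound. For the upper bound, evaluate a certificate at $(1,x)/|(1,x)|$ with $x\in K$. ∎

**Proof of Corollary 4, except optimality.** (i) The perturbed relaxation of [1] has the generators $x_0$ and $\tilde g_j$, and the equations $|\tilde x_{C_\ell}|^2+w_\ell^2=1$. It asks that $\tilde f-\gamma x_0^d+\varepsilon\Pi$ lie in the resulting sparse cone, where
$$\Pi=\sum_{i=0}^nx_i^{d_0}+\sum_{\ell=1}^p w_\ell^{d_0},\qquad d_0=2\lceil d/2\rceil.$$
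That cone contains $M_k$, since $1-x_i^2$ is SOS modulo the equation of any clique containing $i$. By Putinar's theorem on the first sphere, it contains $\Pi-c$ at a fixed order for some $c>0$. Now use (8) with $Ck^{-\vartheta}\le c\varepsilon$.

(ii) Both unperturbed hierarchies include all our generators. In both, $1-|\tilde x|^2$ is a linear combination of the defining equations, and $x_0$ lies in every clique. So for $k\ge2$ every certificate in (1) is a certificate for them. Their values are at most $f_{\min}$, because every $x\in K$ lifts to their feasible sets with $x_0>0$. ∎

## 6. Lower bounds

In the following examples $a,y,b\in\mathbb R^2$ and $\xi,s\in\mathbb R$. The two cliques share exactly the variables $y$. We write $f=f_1+f_2$ along the cliques, and $t_\pm=\max(\pm t,0)$.

Each example has $f_{\min}=0$. Each comes with a family of points $x(t)\in K$, $t\in\mathbb R$, on which
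$$y=(\sin t,\cos t),\qquad|a|=|b|=|s|=1,\qquad\xi=0,$$
for those variables that are present.

**Example A** (rational $\theta<2$). Write $\theta=d/\nu$ with $d,\nu$ even. The cliques are $(a,\xi,y)$ and $(y,b,s)$. Take $f_1=2a_1^d+\xi^d$ and $f_2=-b_1^d$, with constraints
$$|a|^2=|y|^2=|b|^2=s^2=1,\qquad a_1^\nu\ge\pm y_1,\qquad b_1^\nu\le sy_1.$$
On $K$ we have $b_1^\nu\le|y_1|\le a_1^\nu$, so $f\ge0$. At infinity only $\xi$ can be nonzero, so (P) holds.

On bounded sets $b_1^\nu\le a_1^\nu+Cv$. Hence $b_1^d\le2a_1^d+C'v^\theta$, which gives (E$_\theta$).

For $x(t)$ take $a_1=b_1=|\sin t|^{1/\nu}$ and $sy_1=|y_1|$. Then
$$f_1(x(t))=2|\sin t|^\theta,\qquad f_2(x(t))=-|\sin t|^\theta.$$

**Example B** ($\theta=1$). The cliques are $(a,\xi,y)$ and $(y,s)$. Take $f_1=2a_1+1-y_2+\xi^2$ and $f_2=sy_1$, with constraints
$$|a|^2=|y|^2=s^2=1,\qquad a_2\ge0,\qquad a_1\ge\pm y_1.$$
Condition (P) holds as before. On $K$ we have $f\ge a_1+1-y_2+\xi^2$. So the minimizers are the two points with $a=y=(0,1)$, $\xi=0$ and $s=\pm1$.

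At each of them the five active gradients are independent. The two active inequalities have multipliers $1/2$ and $3/2$. The tangent space is the $\xi$-axis, on which the Hessian of the Lagrangian equals 2. Thus the standard optimality conditions hold, and so does (E$_1$).

For $x(t)$ take $a=(|\sin t|,|\cos t|)$ and $sy_1=-|y_1|$. Then
$$f_1(x(t))=2|\sin t|+1-\cos t,\qquad f_2(x(t))=-|\sin t|.$$

**Example C** ($\theta=2$, no constraints). The cliques are $(a,y)$ and $(y,b)$. Take
$$f_1=(a_1^2-y_1)^2+(|a|^2-1)^2+(|y|^2-1)^2,\qquad f_2=b_1^4+2b_1^2y_1+(|b|^2-1)^2.$$
The leading form of $f$ is positive definite. Also $f\ge0$, because
$$(a_1^2-y_1)^2+b_1^4+2b_1^2y_1=(a_1^2-b_1^2-y_1)^2+2a_1^2b_1^2.$$
For $x(t)$ take $a_1^2=(\sin t)_+$ and $b_1^2=(\sin t)_-$. Then
$$f_1(x(t))=(\sin t)_-^2=-f_2(x(t)).$$

**Proof of Theorem 2.** The upper bounds follow from Theorem 1(a). Suppose that the lower bound fails for one of the examples. Then for infinitely many $k$ there are certificates
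$$\tilde f+\varepsilon_kx_0^d+(\lambda_0+\lambda_1x_0)(1-|\tilde x|^2)=P_1+P_2,\qquad P_\ell\in Q_{\ell,k},$$
with $0\le\varepsilon_k=o(k^{-\theta})$.

Every block of variables has constant norm along $x(t)$. So $\tilde x(t)=\kappa(1,x(t))$ is a unit vector for a constant $\kappa>0$. For the same reason, $1-|\tilde x|^2=N_1+N_2$, where $N_\ell$ is a quadratic in the variables of $C_\ell$ that vanishes at every $\tilde x(t)$.

Homogenize $f_1$ and $f_2$ to degree $d$. The polynomial
$$V=\tilde f_1+\varepsilon_kx_0^d+(\lambda_0+\lambda_1x_0)N_1-P_1=P_2-\tilde f_2-(\lambda_0+\lambda_1x_0)N_2$$
depends only on the shared variables $(x_0,y)$. Hence, for large $k$, $T_k(t)=\kappa^{-d}V(\kappa,\kappa\sin t,\kappa\cos t)$ is a trigonometric polynomial of degree at most $2k$. Since $P_\ell(\tilde x(t))\ge0$,
$$-f_2(x(t))-\varepsilon_k\le T_k(t)\le f_1(x(t))+\varepsilon_k\qquad(t\in\mathbb R).\tag{9}$$

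Put $U_k(t)=k^\theta T_k(t/k)$. This is an entire function of exponential type at most 2. By (9), $|U_k(t)|\le C(1+t^2)$ on $\mathbb R$, uniformly in $k$. Thus the functions $U_k(t)(\sin t/t)^2$ have type at most 4 and are uniformly bounded on $\mathbb R$.

Bernstein's inequality says that $\sup_{\mathbb R}|G'|\le\sigma\sup_{\mathbb R}|G|$ for entire $G$ of exponential type at most $\sigma$. Apply it three times, and divide by $(\sin t/t)^2$. It follows that $(U_k)$ is bounded in $C^3[-1,1]$. A subsequence therefore converges to some $U\in C^2[-1,1]$.

Now pass to the limit in (9).

- In Examples A and B we get $|t|^\theta\le U(t)\le2|t|^\theta$. Then $U(0)=0$ is a minimum, so $U(t)=O(t^2)$. This contradicts $\theta<2$.
- In Example C we get $U(t)=t_-^2$, which is not $C^2$.

This proves Theorem 2. ∎

The proof of Theorem 1(a) derives the rate from (6) alone. So the exponent in Theorem 5 is also sharp for every rational $\theta\in(0,2]$.

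**Optimality in Corollary 4(i).** Suppose that, in Example C, $f_k(\varepsilon)\ge0$ along a sequence with $\varepsilon k^2\to0$. By increasing $k$ we may assume that also $k\to\infty$. Choose certificates with $\gamma\ge-\varepsilon$. Lift $\tilde x(t)$ by setting $w_\ell=(1-|\tilde x(t)_{C_\ell}|^2)^{1/2}$.

The two cliques still share only $(x_0,y)$, and the perturbation contributes $O(\varepsilon)$ to each clique. So (9) holds with $\varepsilon_k=O(\varepsilon)=o(k^{-2})$, which we have shown to be impossible. ∎

**Remark.** The error-bound exponent must refer to the whole system, not to the individual cliques. For odd $\nu\ge3$, take scalar variables, $F=a-b$, and the two clique systems
$$\{a^\nu=y,\ a^2+y^2\le1\},\qquad\{b^\nu=y,\ b^2+y^2\le1\}.$$
Each satisfies LICQ, and $F=0$ on the feasible set.

As above, a sparse certificate of order $k$ for $F+\varepsilon$ gives a polynomial $V(y)$ of degree at most $2k$ with $y^{1/\nu}\le V(y)\le y^{1/\nu}+\varepsilon$ on a fixed interval around $0$. For small $\varepsilon$, Bernstein's inequality for polynomials gives $|V'|\le Ck$ near $0$. Comparing $y=0$ with $y=(2\varepsilon)^\nu$ yields $k\ge c\,\varepsilon^{1-\nu}$.

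Since $\nu$ is arbitrary, no rate exponent can depend only on the clique sizes and the Łojasiewicz exponents of the individual cliques. The quadratic-module bound in the arXiv version of [3] is stated in those terms, so it needs an additional hypothesis on the whole system.
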